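\documentclass[letterpaper,12pt]{article}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\hausdim}{\dim_{\mathbf{H}}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Expect}{\mathbf{E}}

\title{A Short Proof That Large Sets Can Avoid Rough Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Denson, Pramanik and Zahl proved that if $d\le\alpha<dn$ and $Z\subset\RR^{dn}$ is a countable union of compact sets of lower Minkowski dimension at most $\alpha$, then some set $X\subset\RR^d$ of Hausdorff dimension at least $(dn-\alpha)/(n-1)$ contains no $n$ distinct points that form an element of $Z$. We give a short proof of this theorem. We choose random Cantor sets without reference to $Z$, and one first moment estimate shows that only a null set of their points must be deleted.

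The proof needs only that $Z$ has Hausdorff dimension at most $\alpha$. As an application, for every $Y\subset\RR^d$ of Hausdorff dimension $\gamma<d$ we obtain a compact set $X$ of dimension at least $d-\gamma$ such that $X+X$ misses $Y$.
\end{abstract}

How large can a subset of Euclidean space be if it is forbidden to contain a given configuration? A set of positive Lebesgue measure contains similar copies of all finite sets, but a set of large Hausdorff dimension need not. Keleti \cite{Keleti} found a one-dimensional subset of the line with no three-term progression, and Maga \cite{Maga} found a full-dimensional subset of the plane with no parallelogram.

To state the general problem, fix integers $d\ge1$ and $n\ge2$. Following \cite{DPZ}, we call any subset $Z$ of $\RR^{dn}$ a \emph{pattern}. A set $X\subset\RR^d$ \emph{avoids} $Z$ when no tuple of $n$ distinct points of $X$ belongs to $Z$. Three-term progressions, for instance, correspond to the plane $x_1+x_3=2x_2$ in $\RR^3$.

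M\'ath\'e \cite{Mathe} built large sets avoiding polynomial patterns, and Fraser and Pramanik \cite{FP} treated zero sets of smooth functions. Denson, Pramanik and Zahl \cite{DPZ} replaced all regularity assumptions by a bound on lower Minkowski dimension. Their theorem also appears in the thesis \cite{Thesis}, and a Baire category version, which gives Salem sets of smaller dimension, is proved in \cite{Salem}. The purpose of this note is to give a simpler proof, which also yields a stronger statement.

\begin{theorem}\label{main}
Suppose that $d\le\alpha<dn$ and that $Z\subset\RR^{dn}$ has Hausdorff dimension at most $\alpha$. Then $Z$ is avoided by a set $X\subset[0,1)^d$ with
\[ \hausdim(X)\ \ge\ \beta:=\frac{dn-\alpha}{n-1}. \]
Moreover, $X$ can be chosen compact.
\end{theorem}

\noindent{\em Remarks:}
\begin{enumerate}[1.]
\item Theorem 1 of \cite{DPZ} is the first assertion in the case where $Z$ is a countable union of compact sets of lower Minkowski dimension at most $\alpha$. Every such $Z$ satisfies our hypothesis, by item \ref{minkowski} of Section \ref{notation}, so that theorem is recovered in full, including the endpoint $\beta$. We have not seen the version for Hausdorff dimension stated before.

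\item The proof in \cite{DPZ} alternates random selection with deletion along a rapidly decreasing sequence of scales adapted to $Z$. Every deletion affects the later stages. An intermediate scale is inserted at each stage, and the dimension is then estimated separately in two ranges of scales. We instead make all the random choices first and all the deletions afterwards. There are then no scales to select, no intermediate scales, and no induction involving $Z$, and the dimension bound reduces to an exact formula for the mass of a cube.

\item The ingredients have earlier sources. Random selection followed by deletion is the alteration method of combinatorics \cite[Chapter 3]{AS}; its use at a single scale is what produces the exponent $\beta$ in \cite{DPZ}. The closest precedent for our argument is due to Shmerkin and Suomala \cite[Theorem 1.4]{SS}. For several algebraic classes of configurations, they show that fractal percolation at or below a threshold dimension has a subset of full measure avoiding any prescribed countable family in the class. For distances, angles and volumes their thresholds equal $\beta$. First moment bounds for the intersection of a random Cantor set with a fixed set are classical \cite{Hawkes}. Our Cantor sets are randomized versions of the sets defined by digit restrictions in \cite[Chapter 1]{BP}; see \cite{Chen} for related models. What we add is the observation that these ideas apply to an arbitrary pattern, together with a rule of deletion that reaches the endpoint. No result from these works is used in the proof.

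\item Section \ref{avoidance} defines the random sets and proves the first moment estimate. Section \ref{construction} performs the deletion, and Section \ref{dimension} checks that what remains is large.
\end{enumerate}

\section{Notation and Terminology}\label{notation}

\begin{enumerate}
\item A \emph{cube of generation} $k\ge0$ in $\RR^N$ is a product $I$ of $N$ intervals of the form $[a2^{-k},(a+1)2^{-k})$, with $a$ an integer. We write $\ell(I)=2^{-k}$. The \emph{children} of $I$ are its $2^N$ subcubes of generation $k+1$. Its \emph{ancestors} are the cubes containing it, including $I$ itself.

\item For $s>0$, a set $A$ is \emph{$s$-null} if it has countable covers $\mathcal Q$ by cubes with $\sum_{Q\in\mathcal Q}\ell(Q)^s$ arbitrarily small. Thus $A$ is $s$-null if $s>\hausdim(A)$, and is not $s$-null if $s<\hausdim(A)$. Countable unions and coordinate projections of $s$-null sets are $s$-null.

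\item\label{minkowski} Suppose a compact set meets $M_k$ cubes of generation $k$. Its \emph{lower Minkowski dimension} is $\liminf_k(\log_2M_k)/k$. If this is less than $s$, then $\liminf_kM_k2^{-ks}=0$, so the set is $s$-null. Hence a countable union of compact sets of lower Minkowski dimension at most $\alpha$ has Hausdorff dimension at most $\alpha$.

\item In Sections \ref{avoidance}--\ref{dimension}, $Z$, $\alpha$ and $\beta$ are as in Theorem \ref{main}; note that $0<\beta\le d$. We write $Z^*$ for the set of $(x_1,\dots,x_n)\in Z$ whose entries are distinct points of $[0,1)^d$.
\end{enumerate}

\section{Avoidance in Random Cantor Sets}\label{avoidance}

Let every cube in $[0,1)^d$ \emph{mark} one of its $2^d$ children, uniformly at random and independently of all other cubes. For $0<s<d$, call an integer $h\ge1$ \emph{$s$-free} if $\lfloor sh/d\rfloor>\lfloor s(h-1)/d\rfloor$, and \emph{$s$-forced} otherwise. Exactly $\lfloor sk/d\rfloor$ of the integers $1,\dots,k$ are $s$-free.

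A cube in $[0,1)^d$ is \emph{$s$-admissible} if each of its ancestors of $s$-forced generation is marked. Define the Borel set
\[ E_s=\{x\in[0,1)^d:\text{ every cube containing $x$ is $s$-admissible}\}. \]
In other words, we keep all children at a free generation and only the marked child at a forced one. We will see in Section \ref{dimension} that $E_s$ is never $s$-null. By contrast, the copies of the pattern in these sets do form an $s$-null set.

\begin{lemma}\label{few}
Let $0<t_1,\dots,t_n\le s<\beta$. Then almost surely $Z^*\cap(E_{t_1}\times\dots\times E_{t_n})$ is $s$-null.
\end{lemma}

\begin{proof}
The set $Z^*$ is covered by the countably many products $J=J_1\times\dots\times J_n$, where $J_1,\dots,J_n\subset[0,1)^d$ are distinct cubes of a common generation $m$. So we may fix such a $J$ and assume that $Z^*\subset J$.

Say that a cube $Q=I_1\times\dots\times I_n\subset J$ of generation $k$ \emph{survives} if $I_i$ is $t_i$-admissible for every $i$. For each $i$, at least $k-m-sk/d$ integers $h\in(m,k]$ are $t_i$-forced. For each such pair $(i,h)$, survival requires the ancestor of $I_i$ of generation $h-1$ to mark one particular child. This ancestor lies in $J_i$, so different pairs $(i,h)$ involve different cubes. The requirements are therefore independent, each of probability $2^{-d}$, and
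\begin{equation}\label{survival}
\Prob(Q\text{ survives})\le2^{-dn(k-m-sk/d)}=2^{dnm}\,\ell(Q)^{n(d-s)}.
\end{equation}

Put $\sigma=s+n(d-s)$. The assumption $s<\beta$ says exactly that $\sigma>\alpha$. So for each $r\ge1$ there is a non-random cover $\mathcal Q_r$ of $Z^*$ by subcubes of $J$ with $\sum_{Q\in\mathcal Q_r}\ell(Q)^\sigma\le2^{-r}$. Let $W_r$ be the sum of $\ell(Q)^s$ over the surviving cubes of $\mathcal Q_r$. By \eqref{survival},
\[ \Expect(W_r)\le2^{dnm}\sum_{Q\in\mathcal Q_r}\ell(Q)^\sigma\le2^{dnm}\,2^{-r}. \]
Thus $\sum_rW_r$ has finite expectation, and $W_r\to0$ almost surely. This proves the lemma, because the surviving cubes of each $\mathcal Q_r$ cover $Z^*\cap(E_{t_1}\times\dots\times E_{t_n})$.
\end{proof}

\section{Construction of $X$}\label{construction}

Take any sequence $0<s_1<s_2<\cdots$ converging to $\beta$, and put $F_j=E_{s_1}\cup\dots\cup E_{s_j}$. By countably many applications of Lemma \ref{few}, almost surely $Z^*\cap F_j^n$ is $s_j$-null for every $j$. Fix a marking for which this holds.

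Let $B_j$ be the set of all entries of tuples in $Z^*\cap F_j^n$. It is a union of $n$ coordinate projections of an $s_j$-null set, so it is $s_j$-null. Define
\[ X_j=E_{s_j}\setminus B_j,\qquad X=\bigcup_{j\ge1}X_j. \]

\begin{lemma}\label{avoids}
The set $X$ avoids $Z$.
\end{lemma}

\begin{proof}
Suppose that $(x_1,\dots,x_n)\in Z^*$ with $x_i\in X_{j_i}$ for each $i$, and let $j=\max_ij_i$. The tuple lies in $Z^*\cap F_j^n$, so all its entries belong to $B_j$. But one of them belongs to $X_j$, which is disjoint from $B_j$.
\end{proof}

\section{Dimension Bounds}\label{dimension}

The following lemma holds for every marking.

\begin{lemma}\label{mass}
For $0<s<d$ there is a Borel probability measure $\mu_s$ with $\mu_s(E_s)=1$ that gives positive mass to every $s$-admissible cube and zero outer measure to every $s$-null set.
\end{lemma}

\begin{proof}
Descend from $[0,1)^d$ through a chain of cubes, passing to the marked child at each $s$-forced generation and to a fresh, uniformly random child at each $s$-free generation. These half-open cubes have a unique common point, unless in some coordinate the chain eventually always takes the upper half. That exception has probability zero, since infinitely many generations are free. The common point lies in $E_s$; let $\mu_s$ be its distribution.

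A cube $I$ of generation $k$ has mass zero if it is not $s$-admissible, and otherwise
\[ \mu_s(I)=2^{-d\lfloor sk/d\rfloor}\le2^d\,\ell(I)^s. \]
Summing over covers shows that $s$-null sets have outer measure zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{mass}, $\mu_{s_j}(B_j)=0$, so $X_j$ has full $\mu_{s_j}$-measure and is not $s_j$-null. Hence $\hausdim(X)\ge s_j$ for every $j$, which gives $\hausdim(X)\ge\beta$. Together with Lemma \ref{avoids}, this proves the first assertion, and with it the theorem of \cite{DPZ}.

For compactness, let $P_0=[0,1)^d$ and let $P_{j+1}$ be the marked child of $P_j$. The steps of this chain are independent and uniform, so, as in Lemma \ref{mass}, the cubes $P_j$ almost surely have a common point $p$. We may assume that the marking fixed in Section \ref{construction} has this property too. Each $P_j$ is $s$-admissible for all $s$, so $p\in F_1$ and $\mu_{s_j}(P_j)>0$. By inner regularity there are compact sets $K_j\subset P_j\cap X_j$ with $\mu_{s_j}(K_j)>0$. Since the cubes $P_j$ shrink to $p$, the set
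\[ K=\{p\}\cup\bigcup_{j\ge1}K_j\subset[0,1)^d \]
is compact, and $\hausdim(K)\ge\beta$ as before. Finally, $K$ avoids $Z$ by the proof of Lemma \ref{avoids}, with the maximum $j$ taken over the entries other than $p$. Such an entry exists because $n\ge2$, and the tuple still lies in $F_j^n$ because $p\in F_1$.
\end{proof}

\section{Applications}\label{applications}

The applications in \cite{DPZ}, to sumsets and to isosceles triangles on curves, are deduced there from the main theorem, so they need no new argument. The first one can now be stated for Hausdorff dimension, with the same reduction as in \cite[Theorem 2]{DPZ}.

\begin{theorem}\label{sumset}
Let $0\le\gamma<d$, and let $Y\subset\RR^d$ satisfy $\hausdim(Y)\le\gamma$. Then there is a compact set $X\subset[0,1)^d$ with $\hausdim(X)\ge d-\gamma$ and $(X+X)\cap Y=\emptyset$.
\end{theorem}

\begin{proof}
The product of $[0,1)^d$ with a cube $I\subset\RR^d$ splits into $\ell(I)^{-d}$ cubes of sidelength $\ell(I)$. It follows that $\hausdim(\RR^d\times Y)\le d+\gamma$. The pattern
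\[ Z=\{(x,y)\in\RR^{2d}:x+y\in Y\text{ or }2y\in Y\} \]
is a union of two linear images of $\RR^d\times Y$, so it obeys the same bound. Theorem \ref{main}, with $n=2$ and $\alpha=d+\gamma$, gives a compact set $X$ of dimension at least $d-\gamma$ that avoids $Z$. For distinct $x,y\in X$, neither $x+y$ nor $2y$ lies in $Y$. Since $X$ has more than one point, this accounts for every element of $X+X$.
\end{proof}

\noindent{\em Remark:} Theorem \ref{sumset} applies with $d=1$ and $\gamma=0$ to the Liouville numbers, which form a residual set of Hausdorff dimension zero \cite[Chapter 2]{Oxtoby}. By the Baire category theorem, this set is not covered by countably many compact sets of lower Minkowski dimension less than one. So the hypothesis used here is strictly weaker than the one in \cite{DPZ}.

\end{document}
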